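\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Rr{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\<{\langle}
\def\>{\rangle}
\def\Q{\mathcal{Q}}
\def\Hc{H_{\rm cyl}}
\def\Ric{\mathrm{Ric}}
\def\dv{\mathrm{div}}
\def\dist{\mathrm{dist}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Killing graphs with prescribed mean curvature:\\
a sharp solvability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the existence of Killing graphs with prescribed mean curvature and arbitrary boundary data in a Riemannian submersion, with no hypothesis on the ambient curvature. The prescribed function may have any modulus of continuity $\omega$ with $\int_0\dd t/\sqrt{t\,\omega(t)}=\infty$, and we show that this condition is optimal.
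\end{abstract}
\vspace{0.3cm}

{\small \noindent {\bf Keywords:} Killing graphs, Prescribed mean curvature, Gradient estimates.

\noindent {\bf MSC 2020:} 53C42, 53A10, 35J93.}

\section{Introduction}

Two obstructions govern the Dirichlet problem for Euclidean graphs with prescribed mean curvature $H$. The first, found by Serrin \cite{Se}, compares $H$ with the mean curvature of the boundary. The second, studied by Giaquinta \cite{Gia} and Giusti \cite{Giu}, compares the integral of $H$ over a subdomain with its perimeter. Many papers have carried the problem over to manifolds with a Killing vector field, where graphs are taken along the flow lines. The Heisenberg space is treated in \cite{ADR}, Riemannian products in \cite{Sp} and warped products in \cite{DHL}.

Dajczer and de Lira \cite{DL} took up the general case of a Riemannian submersion $\pi\colon\bar M^{n+1}\to M^n$ whose fibers are the trajectories of a nonsingular Killing field $Y$. Let $\Omega\subset M$ be a relatively compact domain with $C^{2,\alpha}$ boundary $\Gamma$, over which $\pi$ has a section, and let $\Hc$ be the inward mean curvature of the Killing cylinder $K=\pi^{-1}(\Gamma)$. Theorem~1 of \cite{DL} asserts solvability for $H\in C^\alpha(\bar\Omega)$ and all $C^{2,\alpha}$ boundary data when
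\be\label{DL}
\Hc>0,\qquad \sup_\Omega|H|\le\inf_\Gamma\Hc,\qquad
\Ric_{\bar M}\ge-n\inf_\Gamma\Hc^2 .
\ee

Continuous boundary data in warped products were later obtained in \cite{DLR}. Pointwise boundary conditions, coupled with an inequality between $\nabla H$ and the Ricci curvature, were given by Alvarez and Sa Earp \cite{AS2} for products and by Alvarez \cite{Al} for warped products. The necessity of Serrin's condition was proved in \cite{AS1} for products over a class of bases that includes Hadamard manifolds. Another sufficient condition in products is due to Zhou \cite{Zh}. Closest to our criterion is the work of Pozuelo and Verzellesi \cite{PV}, who solve the problem in Heisenberg groups for Lipschitz $H$ under Giusti's condition and the strict form of Serrin's.

In this paper we replace (\ref{DL}) by conditions that are necessary and sufficient in every such submersion, and we find exactly how regular $H$ must be. The second question is a real one, since H\"older continuity turns out to be insufficient.

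Let $n\ge2$ and $0<\alpha<1$, and regard $\rho=|Y|$ as a function on $M$. Set
$$
\lambda(H)=\sup_E\frac{\big|\int_E nH\rho\,\big|}{\int_{\partial E}\rho},
$$
where $E$ runs over the nonempty open sets $E\Subset\Omega$ with smooth boundary. A {\it modulus\/} is a continuous, concave, nondecreasing function $\omega\ge0$ on $[0,\infty)$ that vanishes only at $0$. We write $H\in C^\omega(\bar\Omega)$ if $|H(x)-H(y)|\le C\omega(\dist(x,y))$ for some $C$. The relevant condition on $\omega$ is
\be\label{O}
\int_0^1\frac{\dd t}{\sqrt{t\,\omega(t)}}=\infty .
\ee
It holds for $\omega=t$ and for $\omega\sim t\log^2(1/t)$. It fails for $\omega\sim t\log^{2+\delta}(1/t)$, $\delta>0$, and for $\omega=t^\alpha$.
\medskip

Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega\subset M$ be a domain with compact closure and nonempty $C^{2,\alpha}$ boundary $\Gamma$. Let $H\in C^\alpha(\bar\Omega)\cap C^\omega(\bar\Omega)$, where $\omega$ satisfies {\rm(\ref{O})}. The following assertions are equivalent.
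\begin{itemize}
\item[\rm(i)] Every $\phi\in C^{2,\alpha}(\Gamma)$ is the boundary value of a function $u\in C^{2,\alpha}(\bar\Omega)$ whose Killing graph has mean curvature $H$.
\item[\rm(ii)] Every $\phi\in C^0(\Gamma)$ is the boundary value of a function $u\in C^{2}(\Omega)\cap C^0(\bar\Omega)$ whose Killing graph has mean curvature $H$.
\item[\rm(iii)] $|H|\le\Hc$ at each point of $\Gamma$, and $\lambda(H)<1$.
\end{itemize}
In {\rm(i)} and {\rm(ii)} the function $u$ is unique.
\end{theorem}

Condition (\ref{O}) cannot be weakened in any ambient space.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus for which {\rm(\ref{O})} fails.
\begin{itemize}
\item[\rm(a)] Let $\bar M=\Rr^n\times\Rr$, let $\Omega$ be the unit ball, and let $H=-c\,{\rm sgn}(x_1)\,\omega(|x_1|)$ with any $c>0$. If $L$ is large, no $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ with boundary values $Lx_1$ has a graph of mean curvature $H$.
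\item[\rm(b)] In any submersion as above, let $\Gamma$ be smooth with $\Hc\ge0$. Then there are $H\in C^\alpha(\bar\Omega)\cap C^\omega(\bar\Omega)$ satisfying {\rm(iii)} and a smooth $\phi$ for which the problem has no solution in $C^2(\Omega)\cap C^0(\bar\Omega)$.
\end{itemize}
\end{theorem}

For $\omega=t^\alpha$ and small $c$, example (a) satisfies (\ref{DL}). Hence Theorem~1 of \cite{DL} is not correct as stated for $H\in C^\alpha$; the gradient estimate given there differentiates $H$. The optimal replacement for that hypothesis is (\ref{O}).

Condition (iii) involves only the metric of $M$ and the function $\rho$. Thus the non-integrability of the horizontal distribution, which lowers $\Ric_{\bar M}$ in horizontal directions, has no effect on solvability. For $H=0$ the criterion is simply $\Hc\ge0$. For constant $H$ it says that $|H|\le\min\Hc$ and that $n|H|$ is less than the Cheeger constant of $\Omega$ with density $\rho$.

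Curvature bounds are one way of verifying (iii). For $m>0$ consider on $M$ the Bakry--\'Emery tensor
$$
\Ric_m=\Ric_M-\nabla^2\log\rho-\tfrac1m\,\dd\log\rho\otimes\dd\log\rho .
$$
If $\rho$ is constant we also allow $m=0$, with $\Ric_0=\Ric_M$.

\begin{corollary}\label{cor}
Let $\Omega$ and $H$ be as in Theorem \ref{main}. Suppose that a Lipschitz function $h$ satisfies $|H|\le h$ in $\bar\Omega$, $h\le\Hc$ on $\Gamma$ and, for some $m$,
\be\label{ric}
\Ric_m\ge n|\nabla h|-\frac{n^2h^2}{n-1+m}\qquad\mbox{a.e. in }\Omega .
\ee
Then {\rm(i)} and {\rm(ii)} hold.
\end{corollary}

We have $\Ric_1\ge\Ric_{\bar M}$ on horizontal vectors, so (\ref{DL}) implies the case $m=1$, $h=\inf\Hc$. The choice $h=|H|$, with $m=0$ or $m=1$, gives the conditions of \cite{AS2} and \cite{Al} for $H$ constant along the fibers. Those two papers also allow $H$ to increase along the fibers, which we do not consider.

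For Euclidean graphs and Lipschitz $H$, the criterion (iii) is essentially classical; see \cite{Se}, \cite{Gia}, \cite{Giu} and \cite[Ch.~14, 16]{GT}. The threshold (\ref{O}) appears to be new even in that setting. The interior gradient estimates known to us, such as those in \cite{Ko}, \cite{Sp}, \cite{DLR}, \cite{PV} and \cite{LX}, depend on a bound for derivatives of $H$. We avoid differentiating the equation by using a two-point maximum principle in the manner of Ishii and Lions \cite{IL} and Andrews and Clutterbuck \cite{AC}, adapted to the ambient distance by means of an identity for the Killing field. The integral in (\ref{O}) is the one in V\'azquez's strong maximum principle \cite{Va} for $\Delta w=\omega(w)$.

The plan of the paper is as follows. Section 2 contains the equation and the identity just mentioned. In Section 3 we study barriers close to Killing cylinders and the condition (\ref{ric}). Sections 4, 5 and 6 give the height, boundary gradient and interior gradient estimates. The theorems are proved in Section 7.

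\section{Killing graphs}

As in \cite{DL}, we take the fibers to be complete lines. Circle fibers reduce to this case by passing to a covering if there is a section over $\bar\Omega$, and otherwise no graph exists. For lines, local sections can be averaged by a partition of unity, so a smooth section is always available. Replacing $M$ by a neighborhood of $\bar\Omega$, we may therefore write $\bar M=M\times\Rr$, with $Y=\partial_s$ and metric
$$
\sigma+\rho^2(\dd s+\theta)^2,
$$
where $\sigma$ is the metric of $M$ and $\theta$ is a one-form on $M$. The {\it Killing graph\/} of $u$ is the hypersurface $s=u(x)$. Using another $C^{2,\alpha}$ section only adds a fixed function to $u$ and $\phi$.

We identify functions on $M$ with their lifts to $\bar M$, and set $M_0=\pi^{-1}(\bar\Omega)$. By the {\it geometry\/} we mean $\Omega$ together with $\sigma,\rho,\theta$ near $\bar\Omega$. The letter $C$ denotes positive constants that may change from line to line.

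\subsection{The mean curvature equation}

Let $Z$ be the vector field dual to $\theta$, and put
$$
f=\rho^{-2},\qquad Du=\nabla u+Z,\qquad W=\sqrt{f+|Du|^2},\qquad T=\frac{Du}{W}.
$$
The level sets of $\ell=s-u$ are the translates of the graph under the flow. The gradient $\bar\nabla\ell$ is $fY$ minus the horizontal lift of $Du$. Hence $|\bar\nabla\ell|=W$, and the upward unit normal $N=\bar\nabla\ell/W$ satisfies $\<N,Y\>=1/W$.

Write $\dv_\rho X=\rho^{-1}\dv(\rho X)$ and $\Delta_\rho=\dv_\rho\nabla$. The volume element of $\bar M$ is $\rho\,\dd s\,\dd{\rm vol}_M$, so $-\dv_{\bar M}N=\dv_\rho T$. The Dirichlet problem is therefore
\be\label{dir}
\Q[u]:=\dv_\rho\frac{Du}{W}=nH\quad\mbox{in }\Omega,\qquad u|_\Gamma=\phi .
\ee
A {\it solution\/} always means one in $C^2(\Omega)\cap C^0(\bar\Omega)$. The equation is unchanged if $(u,Z,H)$ is replaced by $(-u,-Z,-H)$, and we refer to this as {\it symmetry}.

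The operator $\Q$ is elliptic and involves only derivatives of $u$. Thus $\Q[u]\le\Q[v]$ at an interior local maximum of $u-v$. By strict convexity of $W$ in $\nabla u$, the fields $T_1,T_2$ of two functions satisfy
\be\label{mono}
\<T_1-T_2,\nabla(u_1-u_2)\>>0\quad\mbox{wherever}\quad\nabla u_1\ne\nabla u_2 .
\ee
If $u_1,u_2$ are solutions with the same $H$, test the difference of their equations with $\rho\,(u_1-u_2-k)^+$ for $k>\max_\Gamma(u_1-u_2)$. By (\ref{mono}) this function vanishes. Exchanging $u_1$ and $u_2$, we get
\be\label{comp}
\max_{\bar\Omega}|u_1-u_2|=\max_\Gamma|u_1-u_2| .
\ee

\subsection{A reflection formula}

In terms of $\ell$, the equation reads
\be\label{trace}
\sum_{i=1}^n\bar\nabla^2\ell(e_i,e_i)=-nHW
\ee
for every orthonormal basis $e_1,\dots,e_n$ of $N^\perp$. We show that one vector of the basis can be tilted without changing the sum.

Since $W$ is constant along the fibers, $\bar\nabla^2\ell(Y,N)=Y(W)=0$. Write $Y=Y^\top+N/W$. At a point where $\rho W>1$ we have $Y^\top\neq0$, and we define
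\be\label{ec}
e=\frac{Y^\top}{|Y^\top|},\qquad c=\frac{2}{W|Y^\top|}\ge\frac2{\rho W}.
\ee
Then $2e+cN$ is a multiple of $Y$, so $\bar\nabla^2\ell(2e+cN,cN)=0$. That is,
\be\label{refl}
\bar\nabla^2\ell(e+cN,e+cN)=\bar\nabla^2\ell(e,e).
\ee

\section{Killing cylinders}

Let $d=\dist(\,\cdot\,,\Gamma)$ on $\bar\Omega$. This function is $C^2$ in a closed collar of $\Gamma$. There $-\Delta_\rho d$ is $n$ times the inward mean curvature of the Killing cylinders over the level sets of $d$. The Riccati equation along normal geodesics gives
\be\label{collar}
|\Delta_\rho d(x)+n\Hc(y)|\le C\,d(x),
\ee
where $y\in\Gamma$ is the point nearest to $x$.

Our barriers are steep graphs close to such cylinders. We describe their profiles by the reciprocal $\mu$ of the slope:
$$
\psi(t)=\int_0^t\frac{\dd\tau}{\mu(\tau)},\qquad \psi'=\frac1\mu,\qquad\psi''=-\frac{\mu'}{\mu^2}.
$$
In the next lemma $d$ need not be the distance to $\Gamma$.

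\begin{lemma}\label{profile}
Let $d$ and $\chi$ be $C^2$ functions on an open subset of $\Omega$, with $|\nabla d|=1$. There are $\mu_0,C>0$, depending only on the geometry and on bounds for $\nabla^2d$, $\nabla\chi$ and $\nabla^2\chi$, such that wherever $0<\mu(d)\le\mu_0$,
$$
\pm\Q[\chi\pm\psi(d)]=\Delta_\rho d-b\,\mu\mu'+R,\qquad C^{-1}\le b\le C,\quad |R|\le C\mu .
$$
\end{lemma}

\proof Put $X=\pm(\nabla\chi+Z)$. The field $T$ of $\chi\pm\psi(d)$ satisfies $\pm T=F(x,\mu(d(x)))$, where
$$
F(x,z)=\frac{\nabla d+zX}{w},\qquad w^2=|\nabla d+zX|^2+z^2f .
$$
Choose $\mu_0\le1$ with $\mu_0|X|\le1/2$. For fixed $z\in[0,\mu_0]$ we have $\dv_\rho F(\cdot,z)=\Delta_\rho d+O(z)$. The remaining term in the divergence is $\mu'\,\partial_z\<F,\nabla d\>$. Set $a=\<X,\nabla d\>$ and $b_0=f+|X|^2-a^2\ge f$. Then $w^2=(1+za)^2+z^2b_0$, and
$$
\partial_z\<F,\nabla d\>=\partial_z\frac{1+za}{w}=-\frac{b_0\,z}{w^3}.
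$$
The lemma follows with $b=b_0/w^3$. \qed

We now fix the profiles. For a modulus $\omega$ let $G(t)=(\int_0^t\omega)^{1/2}$. Concavity and monotonicity give $t\omega/2\le G^2\le t\omega$, so (\ref{O}) holds if and only if $\int_0\dd t/G=\infty$. Also $GG'=\omega/2$, and $\omega(t)\ge\omega(1)t$ on $[0,1]$. Below, $0<t\le1$.

Suppose first that (\ref{O}) fails, and take $\mu=\kappa G$ with $0<\kappa\le1$. Then $\psi$ is finite and continuous up to $t=0$. Since $G\le\sqrt{t\omega}\le C\omega$, we have
\be\label{small}
0\le\mu\mu'+\mu\le C\kappa\,\omega,\qquad \lim_{t\to0}\psi(t)/t=\infty,
\ee
with $C$ depending only on $\omega$.

Suppose now that (\ref{O}) holds and $H\in C^\omega(\bar\Omega)$. After multiplying $\omega$ by a constant, we assume that $\omega(t)\ge t$ and $|H(x)-H(y)|\le\omega(\dist(x,y))$. Then $G'\ge1/2$ and $G'\ge G/(2t)$. Take
\be\label{mu}
\mu=\epsilon\,t^\beta+\kappa G,\qquad \beta\in\{0,\tfrac12\},\quad\kappa\ge1,\quad\epsilon>0 .
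\ee
We have $\mu\mu'\ge\kappa^2\omega/2$ and $\mu\mu'\ge\kappa\mu/2$. Therefore
\be\label{large}
\mu\mu'\ge\frac\kappa4(\omega+\mu),\qquad \psi(t)\le\frac{2}{\epsilon}\,t^{1-\beta},\qquad
\mu\mu'\ge\frac{\mu^2}{2t}\ \mbox{ if }\beta=\tfrac12 .
\ee
Given $\kappa$ and any $\mu_1,\Lambda>0$, we can choose first an arbitrarily small $r_0>0$ and then $\epsilon$ so that
\be\label{choice}
\mu\le\mu_1\ \mbox{ on }[0,r_0],\qquad\psi(r_0)\ge\Lambda .
\ee
Indeed, $\psi(r_0)\to\infty$ as $\epsilon\to0$ by monotone convergence. This is the only use we make of (\ref{O}).

We close the section with the curvature condition. By the coarea formula, $\lambda(H)$ is the least constant such that
\be\label{flux}
\Big|\int_\Omega nHv\,\rho\Big|\le\lambda(H)\int_\Omega|\nabla v|\,\rho
\ee
for all Lipschitz $v$ with compact support in $\Omega$.

\begin{lemma}\label{ricci}
If $h$ is as in Corollary \ref{cor}, then $\lambda(H)<1$.
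\end{lemma}

\proof Up to a null set, the inward normal geodesics $\gamma$ from $\Gamma$, stopped at their cut points, cover $\Omega$ exactly once. Let $J(t)$ be the density of $\rho\,\dd{\rm vol}_M$ along $\gamma$ in these coordinates. Then $J'=-yJ$ with $y={\rm tr}A-(\log\rho)'$, where $A$ is the shape operator of the level sets of $d$. Moreover $y(0)=n\Hc$. The Riccati equation and the Cauchy--Schwarz inequality give
$$
y'\ge\frac{({\rm tr}A)^2}{n-1}+\Ric_M(\gamma')-(\log\rho)''\ge\frac{y^2}{n-1+m}+\Ric_m(\gamma').
$$
By (\ref{ric}), along almost every $\gamma$ we have
$$
(y-nh)'\ge\frac{y+nh}{n-1+m}\,(y-nh)
$$
almost everywhere. Since $y\ge nh$ at $t=0$, the same holds up to the cut point.

Let $k=n\max h$, $\delta=e^{-k\max d}$ and $\xi=1-\delta e^{kt}$. Then $0\le\xi\le1-\delta$ and
$$
(\xi J)'\le\big(-k\delta e^{kt}-nh\xi\big)J\le-nhJ .
$$
Let $v$ be as in (\ref{flux}) and integrate by parts along $\gamma$. The term at the cut point is nonpositive, so
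$$
\int nh|v|J\,\dd t\le\int|v|'\,\xi J\,\dd t\le(1-\delta)\int|\nabla v|J\,\dd t .
$$
Integration over $\Gamma$ yields $\lambda(H)\le1-\delta$. \qed

Thus Corollary \ref{cor} follows from Theorem \ref{main}. The comparison with (\ref{DL}) made in the introduction comes from the submersion formula
$$
\Ric_{\bar M}(X)=\Ric_1(X)-\tfrac12\rho^2|\dd\theta(X,\cdot\,)|^2,\qquad X\mbox{ horizontal}.
$$

\section{The $C^0$ estimate}

Here we bound solutions of (\ref{dir}) when $\lambda=\lambda(H)<1$, by the truncation method of De Giorgi and Stampacchia. We also obtain a localized bound, which is needed for the nonexistence results.
\vspace{1ex}

Let $0\le\eta\le1$ be Lipschitz, and let $k$ be such that $\phi<k$ on $\Gamma\cap{\rm supp}\,\eta$. Then $v=\eta(u-k)^+$ is Lipschitz with compact support in $\Omega$. By the equation and (\ref{flux}),
$$
\int\<T,\nabla v\>\rho=-\int nHv\rho\le\lambda\int|\nabla v|\rho .
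$$
We have $|T|<1$ and $\<T,\nabla u\>=W-f/W-\<T,Z\>\ge|\nabla u|-C$. Hence
$$
\<T,\nabla v\>\ge|\nabla v|-C\,{\bf 1}_{\{v>0\}}-2|\nabla\eta|(u-k)^+ .
$$
Combining the two inequalities with those of H\"older and Sobolev, we find
\be\label{DG}
\int v\le C\,|\{v>0\}|^{1/n}\Big(|\{v>0\}|+\int|\nabla\eta|(u-k)^+\Big),
\ee
where $C$ depends only on the geometry and on $1-\lambda$.

Take first $\eta=1$ and $k>\max\phi$. The function $I(k)=\int(u-k)^+$ satisfies $I'=-|\{u>k\}|$ almost everywhere. So (\ref{DG}) gives $I\le C$, and $(I^{1/(n+1)})'\le-1/C$ as long as $I>0$. It follows that $u\le\max\phi+C$. A lower bound follows by symmetry.

Now fix $y_0\in\Gamma$ and $a,A>0$, and write $B_r=B_r(y_0)$. Suppose that $\phi\le A$ on $\Gamma$ and $\phi\le0$ on $\Gamma\setminus B_\delta$, where $\delta\le a/4$. Use (\ref{DG}) with $k=1$ and a function $\eta$ that vanishes on $B_\delta$, equals $1$ outside $B_{2\delta}$ and has $|\nabla\eta|\le1/\delta$. We have
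$$
\int|\nabla\eta|(u-1)^+\le C(A+C)\delta^{n-1}\le1
$$
if $\delta$ is small in terms of $A$, because $n\ge2$. Thus $\int_{\Omega\setminus B_{a/2}}(u-1)^+\le C$, with $C$ independent of $A$.

For $k\ge1$ and $j\ge0$ set
$$
r_j=a(1-2^{-j-1}),\qquad k_j=1+k(1-2^{-j}),\qquad I_j=\int_{\Omega\setminus B_{r_j}}(u-k_j)^+ .
$$
Apply (\ref{DG}) at the level $k_{j+1}$, with $\eta=0$ on $B_{r_j}$, $\eta=1$ outside $B_{r_{j+1}}$ and $|\nabla\eta|\le2^{j+2}/a$. Since $|\{v>0\}|\le2^{j+1}I_j/k$, we obtain
$$
I_{j+1}\le C'\,4^j\,k^{-1/n}\,I_j^{1+1/n},
$$
where $C'$ depends on $a$ but not on $A$. As $I_0\le C$, we can fix $k$ independently of $A$ so that $C'(I_0/k)^{1/n}\le4^{-n}$. By induction $I_j\le4^{-nj}I_0$, whence $u\le1+k$ outside $B_a$. We have established the following.

\begin{lemma}\label{height}
Assume that $\lambda(H)<1$.
\begin{itemize}
\item[\rm(a)] Every solution of {\rm(\ref{dir})} satisfies $|u|\le\max|\phi|+C$, where $C$ depends only on the geometry and on an upper bound $\lambda<1$ for $\lambda(H)$.
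\item[\rm(b)] Given $y_0\in\Gamma$ and $a>0$, there is $C_a$ with the following property. For each $A>0$ there is $\delta>0$ such that, if $\phi\le A$ on $\Gamma$ and $\phi\le0$ outside $B_\delta(y_0)$, then every solution satisfies $u\le C_a$ on $\bar\Omega\setminus B_a(y_0)$.
\end{itemize}
\end{lemma}

\section{Boundary gradient estimates}

We show that Serrin's condition and (\ref{O}) produce barriers along $\Gamma$, even at points where $|H|=\Hc$. We then prove a converse.
\vspace{1ex}

Extend $\phi\in C^{2,\alpha}(\Gamma)$ to a $C^2$ function near $\bar\Omega$, and take $\mu$ as in (\ref{mu}) with $\beta=0$. Let $x$ lie in the collar, with nearest point $y\in\Gamma$. If $|H|\le\Hc$ on $\Gamma$, then $-\Hc(y)\le\pm H(x)+\omega(d)$. By Lemma \ref{profile}, (\ref{collar}) and $d\le\omega(d)$, we have
$$
\pm\Q[\phi\pm\psi(d)]\le\pm nH+C(\omega+\mu)-C^{-1}\mu\mu'
$$
wherever $\mu\le\mu_0$. By (\ref{large}), we can fix $\kappa$ so large that the right side is less than $\pm nH$.

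Choose $r_0$ and $\epsilon$ as in (\ref{choice}), with $\mu_1=\mu_0$ and $\Lambda=\sup|u-\phi|$. The functions $\pm(u-\phi)-\psi(d)$ have no local maximum in $\{0<d<r_0\}$, and they are nonpositive on its boundary. Hence $|u-\phi|\le\psi(d)\le2d/\epsilon$ there. For $d\ge r_0$ we have $|u-\phi|\le\Lambda d/r_0$. Since $\phi$ is Lipschitz, this gives the next lemma.

\begin{lemma}\label{bdry}
Let $H\in C^\omega(\bar\Omega)$ with {\rm(\ref{O})}, and assume that $|H|\le\Hc$ on $\Gamma$. If $u$ solves {\rm(\ref{dir})} with $\phi\in C^{2,\alpha}(\Gamma)$, then
$$
|u(x)-u(y)|\le C\,\dist(x,y),\qquad x\in\bar\Omega,\ y\in\Gamma,
$$
where $C$ depends only on the geometry, $\omega$, $|\phi|_2$ and $\sup|u|$.
\end{lemma}

The converse refines the classical nonexistence argument of \cite{Se} and \cite[\S14.4]{GT}.

\begin{lemma}\label{non}
Let $H$ be continuous with $\lambda(H)<1$, and let $\omega$ be a modulus for which {\rm(\ref{O})} fails. Assume that near some $y_0\in\Gamma$,
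$$
nH\ge-\Delta_\rho d+\omega(d)\qquad\mbox{or}\qquad -nH\ge-\Delta_\rho d+\omega(d).
$$
Then {\rm(\ref{dir})} has no solution for some $\phi$ that is the restriction of a smooth function.
\end{lemma}

\proof By symmetry, assume that the first inequality holds in $\Omega\cap B_a(y_0)$, where $a\le1$ is so small that this set lies in the collar. Let $C_a$ be given by Lemma \ref{height}, and let $\mu=\kappa G$. For $\varepsilon>0$ consider
$$
v=C_a+\psi(a)-\psi(d-\varepsilon)\quad\mbox{on}\quad U_\varepsilon=\{x\in\Omega\cap B_a(y_0):d(x)>\varepsilon\}.
$$
By Lemma \ref{profile} and (\ref{small}), we can fix a small $\kappa$, independent of $\varepsilon$, such that
$$
\Q[v]\le-\Delta_\rho d+C\kappa\,\omega(d-\varepsilon)<nH\quad\mbox{in }U_\varepsilon .
$$
Take a positive $A>C_a+\psi(a)$, the corresponding $\delta$ from Lemma \ref{height}, and a smooth $\phi\le A$ supported in $B_\delta(y_0)$ with $\phi(y_0)=A$.

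Suppose that $u$ is a solution. The maximum of $u-v$ on $\bar U_\varepsilon$ is not attained in $U_\varepsilon$. Nor is it attained on $\{d=\varepsilon\}\cap B_a(y_0)$, since there $u$ is $C^1$ and $-v$ has derivative $+\infty$ in the direction $\nabla d$. So it is attained on $\partial B_a(y_0)$, where $u\le C_a\le v$. Thus $u\le C_a+\psi(a)$ in every $U_\varepsilon$. By continuity $u(y_0)<A$, a contradiction. \qed

\section{Interior gradient estimates}

In this section $u$ is a solution of (\ref{dir}), $H\in C^\omega(\bar\Omega)$ with (\ref{O}), and $\mu$ has the form (\ref{mu}).

\subsection{A two-point inequality}

Let $r=r(p,q)$ be the distance in $\bar M$. By invariance under the flow, there is $r_*\in(0,1]$ with the following property. Two points of $M_0$ with $0<r\le r_*$ are joined by a unique minimizing geodesic, which lies over a fixed compact set; $r$ is smooth at such pairs; and $|s(p)-s(q)|\le Cr$. For these pairs
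\be\label{Lambda}
\ell(p)-\ell(q)\le\Lambda:={\rm osc}\,u+C .
\ee
Given a smooth function $\chi\ge0$ on $M$, consider
$$
\Phi(p,q)=\ell(p)-\ell(q)-\psi(r(p,q))-\chi(p).
$$
It is invariant when the flow acts on both points at once.

Suppose that $\Phi$ has a local maximum at a pair $(p,q)$ lying over $\Omega$, with $0<r\le r_*$, and that $\mu=\mu(r)$ satisfies
\be\label{steep}
\mu<\min_{\bar\Omega}\rho,\qquad\mu\,|\bar\nabla\chi(p)|<1 .
\ee
Identify the tangent spaces along the geodesic from $q$ to $p$ by parallel transport, and let $\nu$ be its unit tangent. The first derivatives of $\Phi$ vanish, so
$$
\bar\nabla\ell(q)=\nu/\mu,\qquad\bar\nabla\ell(p)=\nu/\mu+\bar\nabla\chi(p).
$$
Hence $N(q)=\nu$, $W(q)=1/\mu$ and $|W(p)-1/\mu|\le|\bar\nabla\chi|$. The angle $\tau$ between $N(p)$ and $\nu$ is acute, and $\sin\tau\le\mu|\bar\nabla\chi|$.

Let $\perp$ denote the component orthogonal to $\nu$. Move $q$ and $p$ along geodesics with initial velocities $V$ and $V'$, where $|V^\perp|\le1$ and $|V'|=1$. The first derivative of $r$ is $\<V'-V,\nu\>$. By the second variation formula, its second derivative is at most the index form of the field that interpolates linearly between $V^\perp$ and $V'^\perp$. This is at most $|(V'-V)^\perp|^2/r+Cr$. The second derivative test for $\Phi$ then gives
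\begin{align}
\bar\nabla^2\ell_p(V',V')-\bar\nabla^2\ell_q(V,V)\le{}&\frac1\mu\Big(\frac{|(V'-V)^\perp|^2}{r}+Cr\Big)\nonumber\\
&-\frac{\mu'}{\mu^2}\<V'-V,\nu\>^2+|\bar\nabla^2\chi| .\label{second}
\end{align}

By (\ref{steep}) we have $\rho W>1$ at $q$, so $e$ and $c$ in (\ref{ec}) are defined there. Choose an orthonormal basis $e_1,\dots,e_n$ of $\nu^\perp$ with $e_n=e$. Let $V_i'$ be the image of $e_i$ under the rotation that takes $\nu$ to $N(p)$ and fixes the vectors orthogonal to both. Then $V_1',\dots,V_n'$ is an orthonormal basis of $N(p)^\perp$, and
$$
|(V_i'-e_i)^\perp|\le1-\cos\tau\le\sin^2\tau\le\mu^2|\bar\nabla\chi|^2 .
$$
Put $V_i=e_i$ for $i<n$. The two candidates $e_n$ and $e_n+c\nu$ for $V_n$ have $\nu$-components that differ by $c$. So one of them satisfies
$$
|\<V_n'-V_n,\nu\>|\ge c/2\ge\mu/\rho(q),
$$
and we take that one. By (\ref{trace}) and (\ref{refl}), with either choice we have $\sum_i\bar\nabla^2\ell_q(V_i,V_i)=-nH(q)/\mu$.

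Now sum (\ref{second}) over the pairs $(V_i,V_i')$ and multiply by $\mu$. Since $\mu'\ge0$, the result is
$$
\frac{\mu\mu'}{\rho(q)^2}\le n\big(\mu W(p)H(p)-H(q)\big)+n\Big(\frac{\mu^4|\bar\nabla\chi|^4}{r}+Cr+\mu|\bar\nabla^2\chi|\Big).
$$
As $\pi$ does not increase distances, $H(p)-H(q)\le\omega(r)$. Also $r\le\omega(r)$ and $|\mu W(p)-1|\le\mu|\bar\nabla\chi|$. We arrive at the basic inequality.

\begin{lemma}\label{two}
At a local maximum $(p,q)$ of $\Phi$ over $\Omega$ where $0<r\le r_*$ and {\rm(\ref{steep})} holds,
$$
\mu\mu'\le C\Big(\omega(r)+\mu\big(|\bar\nabla\chi|+|\bar\nabla^2\chi|\big)+\frac{\mu^4|\bar\nabla\chi|^4}{r}\Big),
$$
where $C$ depends only on the geometry and on $\sup|H|$.
\end{lemma}

\subsection{The global estimate}

Assume that the conclusion of Lemma \ref{bdry} holds. Then there is $L$ such that $\ell(p)-\ell(q)\le Lr$ whenever $p,q\in M_0$, $r\le r_*$ and one of the two points lies on $K$.

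Take $\chi=0$, $\beta=0$ and $\kappa>4C$, with $C$ from Lemma \ref{two}. Choose $r_0\le r_*$ and $\epsilon$ as in (\ref{choice}), with $\Lambda$ from (\ref{Lambda}) and $\mu_1<\min(1/L,\min\rho)$. The set $\{p,q\in M_0:r\le r_0\}$ is compact modulo the flow, so $\Phi$ attains a maximum on it.

We have $\Phi\le0$ if $r=0$ or $r=r_0$. The same is true if $p$ or $q$ lies on $K$, because $\psi(r)\ge Lr$. A positive maximum would therefore satisfy the hypotheses of Lemma \ref{two}, and this contradicts (\ref{large}). Thus $\ell(p)-\ell(q)\le2r/\epsilon$. Letting $q\to p$ gives $W\le2/\epsilon$, and so we have the following bound.

\begin{lemma}\label{global}
Under the assumptions of Lemma \ref{bdry}, $\sup_\Omega|\nabla u|$ is bounded in terms of the geometry, $\omega$, $\sup|H|$, $|\phi|_2$ and $\sup|u|$.
\end{lemma}

\subsection{The local estimate}

We claim that for each compact $E\subset\Omega$ and $\beta\in\{0,\frac12\}$ there are $r_E,C_E>0$ such that
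\be\label{claim}
\ell(p)-\ell(q)\le C_E\,r^{1-\beta}\qquad\mbox{if }\pi(p)\in E\mbox{ and }r\le r_E .
\ee
The case $\beta=\frac12$ is proved first. It is then used to control the last term in Lemma \ref{two} when $\beta=0$.

Let $E'\subset\Omega$ be a compact neighborhood of $E$. Take a smooth $\zeta\colon M\to[0,1]$ with $\zeta=0$ on $E$ and $\zeta=1$ outside the interior of $E'$, and set $\chi=\Lambda\zeta^2$. In both cases we fix $\kappa$ first, then $\mu_1\le1$ small enough to ensure (\ref{steep}), and finally $r_0<\min(r_*,\dist(E',\Gamma))$ and $\epsilon$ as in (\ref{choice}).

Consider $\Phi$ on $\{\pi(p)\in E',\ r\le r_0\}$, which is compact modulo the flow. By (\ref{Lambda}), $\Phi\le0$ if $\pi(p)\in\partial E'$, $r=0$ or $r=r_0$. So Lemma \ref{two} applies at a positive maximum, and gives
\be\label{loc}
\mu\mu'\le C_1\Big(\omega+\mu+\frac{\mu^4|\bar\nabla\chi|^4}{r}\Big),
\ee
with $C_1$ independent of $\kappa$, $r_0$ and $\epsilon$. If we rule this out, then $\Phi\le0$, and (\ref{claim}) follows from (\ref{large}) because $\chi=0$ on $E$.

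Let $\beta=\frac12$. The right side of (\ref{loc}) is at most $C_2(\omega+\mu+\mu^4/r)$. On the other hand, (\ref{large}) gives
$$
\mu\mu'\ge\frac\kappa8(\omega+\mu)+\frac{\mu^2}{4r}.
$$
This is a contradiction if $\kappa>8C_2$ and $\mu_1^2\le1/(4C_2)$.

Let $\beta=0$. Apply the case just proved to the compact set $E'$, and require $r_0\le r_{E'}$. At a positive maximum of $\Phi$,
$$
\chi(p)<\ell(p)-\ell(q)\le C_{E'}\sqrt r .
$$
Since $|\bar\nabla\chi|^2\le C\chi$, it follows that $|\bar\nabla\chi(p)|^4\le Cr$. As $\mu\le1$, inequality (\ref{loc}) becomes $\mu\mu'\le C_3(\omega+\mu)$, with $C_3$ independent of the present $\kappa$. This contradicts (\ref{large}) if $\kappa>4C_3$, and the claim is proved. Letting $q\to p$ in (\ref{claim}) with $\beta=0$, we obtain the interior estimate.

\begin{lemma}\label{local}
Let $H\in C^\omega(\bar\Omega)$ with {\rm(\ref{O})}, and let $u$ solve $\Q[u]=nH$. On each compact $E\subset\Omega$, $|\nabla u|$ is bounded in terms of $E$, the geometry, $\omega$, $\sup|H|$ and ${\rm osc}\,u$.
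\end{lemma}

\section{The proofs of the theorems}

\subsection{Proof of Theorem \ref{main}}

Uniqueness follows from (\ref{comp}).
\medskip

\noindent{\it {\rm(iii)} implies {\rm(i)}.} For $t\in[0,1]$ let $\Q_t$ be the operator of the metric $\sigma+\rho^2(\dd s+t\theta)^2$, and consider
$$
\Q_t[u]=ntH,\qquad u|_\Gamma=t\phi .
$$
Let $I$ be the set of $t$ for which there is a solution in $C^{2,\alpha}(\bar\Omega)$. Because the metric is deformed along with the data, $u=0$ solves the problem at $t=0$, and no initial minimal graph is needed.

The linearization of $\Q_t$ at a solution is uniformly elliptic and has no zeroth order term. It is therefore an isomorphism from the $C^{2,\alpha}(\bar\Omega)$ functions vanishing on $\Gamma$ onto $C^\alpha(\bar\Omega)$. By the implicit function theorem, $I$ is open.

The function $\Hc$ does not depend on $t$, we have $\lambda(tH)\le\lambda(H)<1$, and the metrics form a compact family. So Lemmas \ref{height} and \ref{global} bound the solutions in $C^1(\bar\Omega)$ uniformly in $t$. For an elliptic equation in divergence form with bounded right side and $C^2$ boundary data, a $C^1$ bound implies a global H\"older bound for the gradient \cite[Thm.~13.2]{GT}. The Schauder estimates \cite[Thm.~6.6]{GT}, applied twice, then give a uniform $C^{2,\alpha}(\bar\Omega)$ bound. Hence $I$ is closed, and $1\in I$.
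\medskip

\noindent{\it {\rm(i)} implies {\rm(ii)}.} Let $\phi_j\in C^{2,\alpha}(\Gamma)$ converge uniformly to $\phi$. By (\ref{comp}), the solutions $u_j$ converge uniformly on $\bar\Omega$ to a function $u$ with $u|_\Gamma=\phi$. By Lemma \ref{local}, the interior H\"older estimate for the gradient \cite[Thm.~13.1]{GT} and the interior Schauder estimates, the $u_j$ are locally bounded in $C^{2,\alpha}$. Thus $u\in C^{2,\alpha}(\Omega)$ and $\Q[u]=nH$.
\medskip

\noindent{\it {\rm(ii)} implies {\rm(iii)}.} This part uses only the continuity of $H$. The first step follows an idea from Giusti's treatment of extremal domains \cite{Giu}.

Let $u_1,u_2$ be solutions whose difference $w$ is not constant on $\Gamma$. For $E\Subset\Omega$ with outer normal $\nu$ and $i=1,2$,
$$
\int_EnH\rho=\int_{\partial E}\<T_i,\nu\>\rho .
$$
Hence $\lambda(H)\le1$. Suppose that $\lambda(H)=1$. By symmetry we may assume that $\int_{E_j}nH\rho\big/\int_{\partial E_j}\rho\to1$ for some sequence $E_j$. Then $|\partial E_j|\le C|E_j|\le C$. The isoperimetric inequality $|E_j|^{1-1/n}\le C|\partial E_j|$ now gives $|E_j|\ge1/C$. Moreover,
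\be\label{ext}
\int_{\partial E_j}\big(1-\<T_i,\nu\>\big)\rho\to0,\qquad i=1,2 .
\ee
On a compact subset of $\Omega$ we have $\max|T_1|<1$, so the area of $\partial E_j$ in that subset tends to zero. By compactness in $BV$, a subsequence of ${\bf 1}_{E_j}$ converges almost everywhere to a function with zero gradient in $\Omega$. This function is $1$, since $\Omega$ is connected and $|E_j|\ge1/C$. As $w$ is bounded and the integrands in (\ref{ext}) are nonnegative,
$$
\int_{E_j}\<T_1-T_2,\nabla w\>\rho=\int_{\partial E_j}w\,\<T_1-T_2,\nu\>\rho\to0 .
$$
By (\ref{mono}) and Fatou's lemma, $w$ is constant. This contradiction shows that $\lambda(H)<1$.

Finally, suppose that $|H(y_0)|>\Hc(y_0)$ at some $y_0\in\Gamma$. By continuity, one of the inequalities of Lemma \ref{non} holds near $y_0$ with $\omega(t)=\sqrt t$. That lemma contradicts (ii). \qed

\subsection{Proof of Theorem \ref{sharp}}

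(a) Write $x=(x_1,x')$ and $\Omega^+=\Omega\cap\{x_1>0\}$. With $\mu=\kappa G$, consider
$$
v=1-2|x'|^2+\psi(x_1)\quad\mbox{on }\bar\Omega^+ .
$$
Apply Lemma \ref{profile} with $d=x_1$. By (\ref{small}), for small $\kappa$ we have
$$
\Q[v]\ge-C\kappa\,\omega(x_1)>-nc\,\omega(x_1)=nH\quad\mbox{in }\Omega^+ .
$$
On the spherical part of $\partial\Omega^+$ we have $v=-1+2x_1^2+\psi(x_1)$, which is bounded and is negative for small $x_1$. So $v\le Lx_1$ there if $L$ is large.

Suppose that $u$ is a solution with boundary values $Lx_1$. The maximum of $v-u$ on $\bar\Omega^+$ is not attained in $\Omega^+$. It is not attained on $\Omega\cap\{x_1=0\}$ either, since there $u$ is $C^1$ and $\partial_1v=+\infty$. Hence $v\le u$, and in particular $u(0)\ge1$. The function $-u(-x_1,x')$ solves the same problem, so we also have $-u(0)\ge1$. This is impossible.
\medskip

(b) The modulus $\min(\omega,t^\alpha)$ also fails (\ref{O}), so we may assume that $\omega\le t^\alpha$. Fix $y_0\in\Gamma$. Let $0\le\zeta\le1$ be smooth, equal to $1$ near $y_0$ and supported in a small ball about $y_0$, and define
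$$
nH=\zeta\,\big(\omega(d)-\Delta_\rho d\big).
$$
Since $\Gamma$ is smooth and $\omega$ is subadditive, $H\in C^\omega(\bar\Omega)\subset C^\alpha(\bar\Omega)$. On $\Gamma$ we have $|H|=\zeta\Hc\le\Hc$. The inequalities of H\"older and Sobolev give $\lambda(H)\le C\|H\|_{L^n}$, which is less than $1$ if the ball is small enough. Thus (iii) holds, while Lemma \ref{non} provides smooth boundary data with no solution. \qed

\end{document}
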